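\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\top}}

\begin{document}
\title{The Largest Pure Partial Planes of Large Order:\\ A Construction of Size $n^{3/2}$ and a Superlinear Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study how close one can come to a projective plane of a given large order $n$. We construct, for every $n$, a pure partial plane of order $n$ with $(1-o(1))n^{3/2}$ lines. In the other direction, we find an absolute constant $\eta>0$ such that, for all $n$ outside an explicit set of density zero, a pure partial plane with at least $n^2-n^{1+\eta}$ lines lies in a projective plane of order $n$ after a few lines are removed. Hence, for almost all orders excluded by the Bruck--Ryser theorem, every pure partial plane misses more than $n^{1+\eta}$ lines. Earlier bounds on the number of missing lines were linear in $n$.
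\end{abstract}

\section{Introduction}

All known finite projective planes have prime power order. Bruck and Ryser \cite{BR} excluded every order $n\equiv1,2\pmod4$ that is not a sum of two squares, and Lam, Thiel and Swiercz \cite{LTS} excluded order 10 by computer. When there is no plane of order $n$, one wants to know how much of it can still be built. Let $s(n)$ be the largest size of a pure partial plane of order $n$ (Definition \ref{Def:ppp}), so that $s(n)=n^2+n+1$ exactly when a plane of order $n$ exists. Following work in \cite{McC,HK,Prince}, Gao \cite{Gao} proved that $s(6)=25$. For large orders, much less is known.

Lower bounds come from Latin squares. A set of $t$ mutually orthogonal Latin squares of order $n$ gives $s(n)\geq(t+2)n$. Wilson \cite{Wil1}, Beth \cite{Beth} and Lu \cite{Lu} showed that for all large $n$ one can take $t$ to be about $n^{1/17}$, $n^{1/14.8}$ and $n^{1/14.3}$, respectively. Erd\H{o}s \cite{Erd} asked whether $t$ can always have order $n^{1/2}$, which would give $s(n)\gg n^{3/2}$.

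Upper bounds come from embedding theorems. Vanstone \cite{Van} proved that a pure partial plane of size at least $n^2$ extends to a projective plane, and Dow \cite{Dow} lowered this threshold to about $n^2-2\sqrt n$. The best published threshold that we know of is Metsch's \cite{Met1}: for $n\geq3900$, more than
$$n^2-\tfrac{\sqrt5-1}{2}\,n+17\sqrt{n/5}$$
lines suffice (see also \cite{HMY}, where this is applied to graphs without 4-cycles). For nets, the completion theorems of Bruck \cite{Bruck} and Metsch \cite{Met2} allow on the order of $n^{4/3}$ missing lines. Their proofs use the fact that all points of a net have the same degree.

We improve both bounds by a power of $n$. Call $n$ \textit{exceptional} if there are integers $a$ and $t$ with
$$1\leq a\leq n^{1/10},\qquad |an-t^2|\leq n^{1/10}.$$

\begin{theorem}\label{thm:main}
Let $\eta=10^{-4}$.
\begin{enumerate}
\item[(1)] As $n\to\infty$ through all integers, $s(n)\geq(1-o(1))n^{3/2}$.
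\item[(2)] Let $n$ be sufficiently large and not exceptional. If a pure partial plane of order $n$ has size $n^2+n+1-m\geq n^2-n^{1+\eta}$, then some projective plane of order $n$ on the same points contains all but at most $4(m/n)^2$ of its lines.
\item[(3)] There are $O(X^{13/20})$ exceptional orders up to $X$. Consequently, $s(n)<n^2-n^{1+\eta}$ for all $n\equiv1,2\pmod4$ outside a set of density zero.
\end{enumerate}
\end{theorem}

Part (1) gives unconditionally the order of magnitude that would follow from a positive answer to Erd\H{o}s's question. Part (2) assumes nothing about the degrees of the points. We have not optimized $\eta$, and the order of growth of $s(n)$ when there is no plane remains open. The exceptional orders are tied to the existence problem for elliptic semiplanes (Remark \ref{Rem:semi}).

Section \ref{Sec:Prelim} collects counting lemmas. Section \ref{Sec:Con} contains the construction. It is a dual form of Wilson's inflation by transversal designs \cite{Wil2}, in which we let the order of the ingredient vary with the parallel class. In Section \ref{Sec:Near}, we define near planes, describe their structure, and show that a certain kind of defect can occur only at exceptional orders. In Section \ref{Sec:New}, we turn a large pure partial plane into a near plane, starting from the grand clique method of Bruck \cite{Bruck}, Bose \cite{Bose} and Metsch \cite{Met2}. Section \ref{Sec:Main} completes the proof.

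\section{Preliminaries}\label{Sec:Prelim}

We write $N=n^2+n+1$. The symbols $I$, $J$ and $\one$ denote identity matrices, all-one matrices and all-one vectors, and $\one_S$ is the indicator vector of a set $S$.

\begin{definition}\label{Def:ppp}
A \textit{pure partial plane of order} $n$ is a set $P$ of $N$ points with a family of $(n+1)$-subsets of $P$, called lines, any two of which share exactly one point. Its \textit{size} is the number of lines.
\end{definition}

Consider a pure partial plane of size $N-m$. The lines through a point $x$ are disjoint apart from $x$, so their number is $n+1-d_x$ for some $d_x\geq0$. We call $d_x$ the \textit{deficiency} of $x$. Let $\Gamma$ be the graph on $P$ in which two distinct points are adjacent when no line contains both. The words neighbor, edge and clique always refer to $\Gamma$. Let $M$ be the adjacency matrix of $\Gamma$ with the numbers $d_x$ placed on the diagonal. The following identities are standard; compare \cite[Section 2]{Gao}.

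\begin{lemma}\label{Lem:count}
Put $\bar d=m(n+1)/N$.
\begin{enumerate}
\item[(1)] $\sum_x d_x=m(n+1)$, $\sum_x d_x^2=m(m+n)$ and $\sum_x(d_x-\bar d)^2\leq mn$.
\item[(2)] For every line $L$ and point $x$, we have $\sum_{z\in L}d_z=m$ and $\sum_{z\in L}M_{xz}=d_x$.
\item[(3)] A point $x$ has $nd_x$ neighbors, and their deficiencies sum to at most $(m+n)d_x$.
\item[(4)] Distinct points $x,y$ have $d_xd_y$ common neighbors if they are not adjacent. If they are adjacent, they have $n-1+(d_x-1)(d_y-1)$ common neighbors, a number between $n-1$ and $n+d_xd_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the line-by-point incidence matrix and $d=(d_x)$. Then $AA\tr=nI+J$, $A\tr\one=(n+1)\one-d$ and $M=nI+J-A\tr A$. Counting incidences gives the first sum in (1). Computing $AA\tr\one$ in two ways gives $Ad=m\one$. Summing this over all lines gives $\sum_x d_x(n+1-d_x)=m(N-m)$, and so the second sum. The third sum then equals $mn(1-m/N)$. A point $x$ is joined to $n(n+1-d_x)$ other points, so it has $nd_x$ neighbors. Substitution now gives
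$$AM=\one d\tr,\qquad Md=(m+n)d,\qquad M^2=nM+dd\tr,$$
and the remaining claims are entries of these equations.
\end{proof}

\begin{lemma}[Vanstone \cite{Van}]\label{Lem:Van}
A pure partial plane with $m\leq n+1$ extends to a projective plane of order $n$ on the same points.
\end{lemma}

\begin{proof}
If $m=0$, then all deficiencies vanish and we have a projective plane. Otherwise $\sum_x d_x(d_x-1)=m(m-1)<\sum_x d_x$, so $d_x=1$ for some $x$. By Lemma \ref{Lem:count}, $x$ and its neighbors form an $(n+1)$-set meeting every line once. Add it as a line and use induction.
\end{proof}

We also use three published results.
\begin{enumerate}
\item[(F1)] (de Bruijn and Erd\H{o}s \cite{dBE}.) A family of distinct subsets of an $h$-set, $h\geq1$, any two of which share exactly one element, has at most $h$ members.
\item[(F2)] (Heath-Brown \cite{HB}.) If $p'$ denotes the prime following $p$, then $\sum_{p\leq X}(p'-p)^2=O_\epsilon(X^{23/18+\epsilon})$ for every $\epsilon>0$.
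\item[(F3)] (Matom\"aki, Maynard and Shao \cite{MMS}.) Every sufficiently large odd integer $R$ is a sum of three primes, each within $R^{3/5}$ of $R/3$.
\end{enumerate}

\section{Construction}\label{Sec:Con}

\begin{lemma}\label{Lem:inflate}
Let $q$ be a prime, let $p_0,\ldots,p_q\geq q$ be primes, and put $u=\min_i p_i$. There are $q^2u$ sets of size $1+\sum_i p_i$ on $q^2+q\sum_i p_i^2$ points, any two of which share exactly one point.
\end{lemma}

\begin{proof}
Take an affine plane $\mathcal A$ of order $q$ and number its parallel classes $0,\ldots,q$. For every line $\ell$ in class $i$, take an affine plane $\mathcal A_\ell$ of order $p_i$. All these planes are to have disjoint point sets. Assign distinct parallel classes of $\mathcal A_\ell$ to the $q$ points $x\in\ell$, and choose distinct lines $\Lambda(\ell,x,1),\ldots,\Lambda(\ell,x,u)$ in the class assigned to $x$. For $x\in\mathcal A$ and $1\leq j\leq u$, put
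$$L(x,j)=\{x\}\cup\bigcup_{\ell\ni x}\Lambda(\ell,x,j).$$
Two of these sets with the same $x$ share only $x$. If $x\neq x'$, then $L(x,j)$ and $L(x',j')$ can meet only in $\mathcal A_\ell$, where $\ell$ is the line through $x$ and $x'$. There they are nonparallel lines, so they meet once.
\end{proof}

To stay within $N$ points, we need the primes $p_i$ to be nearly equal.

\begin{lemma}\label{Lem:primes}
Fix $0<\epsilon<1/10$. For all large $n$, there are a prime $q$ with $(1-2\epsilon)\sqrt n\leq q\leq(1-\epsilon)\sqrt n$ and primes $p_0,\ldots,p_q$ such that, with $\bar p=n/(q+1)$,
$$\sum_i p_i\in\{n-1,n\},\qquad\sum_i(p_i-\bar p)^2=O(n^{9/10}).$$
\end{lemma}

\begin{proof}
There are $\gg_\epsilon\sqrt n/\log n$ primes $q$ in the stated range. The corresponding numbers $n/(q+1)$ lie in $[\sqrt n,2\sqrt n]$ and differ from each other by at least 1. By (F2), the prime gaps longer than $n^{1/5}$ that meet this interval have total length $O(n^{0.44})$, so they contain $O(n^{0.44})$ of these numbers. We may therefore choose $q$ so that $p\leq\bar p\leq p'$ for primes $p,p'$ with $p'-p\leq n^{1/5}$.

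Choose $p_3,\ldots,p_q$ from $\{p,p'\}$ with sum within $n^{1/5}$ of $(q-2)\bar p$. Then $n-\sum_{i\geq3}p_i=3\bar p+O(n^{1/5})$. Subtract 1 from this number if it is even, and use (F3) to write the result as $p_0+p_1+p_2$. These three primes are $\bar p+O(n^{3/10})$. The sum of squares is thus $O(qn^{2/5}+n^{3/5})=O(n^{9/10})$.
\end{proof}

\begin{theorem}\label{Thm:lower}
$s(n)\geq(1-o(1))n^{3/2}$.
\end{theorem}

\begin{proof}
Take the primes of Lemma \ref{Lem:primes}. We have $\bar p\geq\sqrt n$ and $p_i=(1+o(1))\bar p>q$, so Lemma \ref{Lem:inflate} applies. If $\sum_i p_i=n-1$, add to each set a new point of its own. All sets now have size $n+1$. Since $\sum_i p_i\leq n$, we have $u\leq\bar p$ and $\sum_i p_i^2\leq(q+1)\bar p^2+O(n^{9/10})$. The number of points used is therefore at most
$$q^2+q\sum_i p_i^2+q^2u\leq n^2-n\bar p+qn+O(n^{7/5})\leq n^2-\epsilon n^{3/2}+O(n^{7/5})<N.$$
After adding unused points, we have a pure partial plane of order $n$ and size $q^2u\geq(1-2\epsilon-o(1))n^{3/2}$. As $\epsilon$ is arbitrary, the theorem follows.
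\end{proof}

\section{Near Planes}\label{Sec:Near}

For the rest of the paper, $n$ is sufficiently large, implied constants are absolute, and
$$K=n^{1/5000},\qquad T=K^{40}=n^{1/125}.$$
The norm of a vector or matrix is the square root of the sum of the squares of its entries.

Consider any finite set of points with a finite list of subsets, called lines. Let $B$ be the line-by-point incidence matrix, and put
$$\Delta=nI+J-B\tr B,\qquad\Delta^*=nI+J-BB\tr.$$
A point is \textit{regular} if its row of $\Delta$ is zero, that is, if it lies on $n+1$ lines and is joined to every other point by exactly one line. Dually, a line is \textit{regular} if its row of $\Delta^*$ is zero. If two distinct points $y,z$ lie on a regular line, then no other line contains both, and so $\Delta_{yz}=0$. Comparing the $(\ell,y)$ entries of $B(B\tr B)=(BB\tr)B$ gives
\begin{equation}\label{Eqn:twine}
\sum_{z\in\ell}\Delta_{yz}-\Delta_{yy}=\sum_{\ell'\ni y}\Delta^*_{\ell\ell'}-\Delta^*_{\ell\ell}.
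\end{equation}
Call a function on the points \textit{balanced} if it has the same sum on every regular line. By \eqref{Eqn:twine}, row $y$ of $\Delta$ is balanced with sum $\Delta_{yy}$.

Let $n+1-w_y$ be the number of regular lines through $y$, and let $n+1-w^*_\ell$ be the number of regular points on $\ell$.

\begin{definition}
The structure is a \textit{near plane} if the following hold.
\begin{enumerate}
\item[(N1)] At most $Tn$ points and at most $Tn$ lines are irregular. The number of regular points and the number of regular lines both lie in $[N-Tn,N]$.
\item[(N2)] $\|\Delta\|\leq Tn$ and $\|\Delta^*\|\leq Tn$.
\item[(N3)] $0\leq w_y\leq n/10$ for all $y$, and $\sum w_y^2\leq T^2n^2$, summed over irregular points.
\item[(N4)] $0\leq w^*_\ell\leq T\sqrt n$ for all $\ell$, and $\sum(w^*_\ell)^2\leq T^2n^2$, summed over irregular lines.
\end{enumerate}
\end{definition}

The dual of a near plane satisfies (N1)--(N3).

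\begin{lemma}\label{Lem:support}
Suppose that there are at least $N-Tn$ regular lines and that $0\leq w_y\leq n/10$ for all $y$. Then the support of a nonzero balanced function has at least $n/2$ points.
\end{lemma}

\begin{proof}
If the common sum is nonzero, the support meets every regular line, so it has at least $(N-Tn)/(n+1)$ points. If the sum is zero, fix a point of the support. Each of the at least $0.9n$ regular lines through it contains another point of the support, and these points are distinct.
\end{proof}

\begin{theorem}\label{Thm:holes}
Assume (N1)--(N3). There are $k\leq3T$ sets $\beta_1,\ldots,\beta_k$ of irregular points and nonzero integers $c_i$ with $-15T\leq c_i\leq1$ such that
$$\Delta=\sum_{i=1}^kc_i\one_{\beta_i}\one_{\beta_i}\tr.$$
Every regular line meets every $\beta_i$ exactly once, and each $\beta_i$ has a point lying in no other $\beta_j$.
\end{theorem}

\begin{proof}
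Let $\delta_z$ be row $z$ of $\Delta$ and put $\rho_z=\|\delta_z\|$. By the Cauchy--Schwarz inequality,
$$\sum_z\rho_z\leq T^{3/2}n^{3/2},\qquad\sum_zw_z\rho_z\leq T^2n^2.$$
Put $\theta(z,z')=\rho_z\rho_{z'}-\delta_z\cdot\delta_{z'}$, so that $0\leq\theta(z,z')\leq2\rho_z\rho_{z'}$ and $\theta(z,z)=0$. All pairs below are ordered.

\medskip
\noindent\textbf{Step 1:} $\theta$ is small on average over pairs that lie on no regular line.

Let $R$ be the number of regular lines and put $r_z=n+1-w_z$. Since $\Delta$ is symmetric, $\sum_{z\in\ell}\delta_z$ is the same vector $\omega$ for every regular line $\ell$. Hence $\sum_zr_z\delta_z=R\omega$. Summing over regular lines and using Cauchy--Schwarz, we get
\begin{align*}
\sum_\ell\sum_{z,z'\in\ell}\theta(z,z')&=\sum_\ell\Big(\sum_{z\in\ell}\rho_z\Big)^2-R\|\omega\|^2\\
&\geq\frac1R\Big(\sum_zr_z\rho_z\Big)^2-\frac1R\Big\|\sum_zr_z\delta_z\Big\|^2=\sum_{z,z'}\frac{r_zr_{z'}}R\,\theta(z,z').
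\end{align*}
As $R\leq(n+1)^2$, we have $r_zr_{z'}/R\geq1-(w_z+w_{z'})/n$. Two distinct points lie on at most one regular line. Therefore the sum of $\theta$ over the pairs that lie on no regular line is at most
\begin{equation}\label{Eqn:angle}
\frac1n\sum_{z,z'}(w_z+w_{z'})\,2\rho_z\rho_{z'}\leq4T^{7/2}n^{5/2}.
\end{equation}

\noindent\textbf{Step 2:} most nonzero entries of $\Delta$ join proportional rows.

Suppose that $\delta_z$ and $\delta_{z'}$ are linearly independent. For each $t$ in the support of $\delta_z$, the function $\delta_z(t)\delta_{z'}-\delta_{z'}(t)\delta_z$ is nonzero, balanced and integer valued. By Lemma \ref{Lem:support}, applied to these functions and to $\delta_z$,
\begin{align*}
\frac{n^2}4&\leq\sum_{t,t'}\big(\delta_z(t)\delta_{z'}(t')-\delta_{z'}(t)\delta_z(t')\big)^2\\
&=2\big(\rho_z^2\rho_{z'}^2-(\delta_z\cdot\delta_{z'})^2\big)\leq4\rho_z\rho_{z'}\theta(z,z').
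\end{align*}
Call $(z,z')$ \textit{bad} if $\rho_z,\rho_{z'}\leq10T\sqrt n$, $\Delta_{zz'}\neq0$, and the two rows are linearly independent. A bad pair lies on no regular line and has $\theta\geq n/(1600T^2)$. By \eqref{Eqn:angle}, there are $O(T^{11/2}n^{3/2})=o(n^2)$ bad pairs.

By (N2), at most $n/100$ points have $\rho_z>10T\sqrt n$. Let $E$ consist of these points and the points with more than $n/100$ bad partners. Then $|E|\leq n/50$.

For an irregular point $y\notin E$, let $S_y$ be the support of $\delta_y$, and let $S_y^0$ be the set of $z\in S_y$ whose row is a multiple of $\delta_y$. This multiple is nonzero because $\Delta_{zy}\neq0$. We have shown that
\begin{equation}\label{Eqn:few}
|S_y\setminus S_y^0|\leq n/50.
\end{equation}

\noindent\textbf{Step 3:} the decomposition.

If $z\in S_y^0$ and $t\in S_y$, then $\Delta_{zt}\neq0$. So a regular line with two or more points of $S_y$ contains no point of $S_y^0$. By \eqref{Eqn:few} and (N3), every $t\in S_y$ therefore lies on a regular line that meets $S_y$ only in $t$. Summing $\delta_y$ over this line gives $\Delta_{yt}=\Delta_{yy}$. Thus
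$$\delta_y=\Delta_{yy}\one_{S_y},\qquad\Delta_{yy}\neq0.$$
In particular, $y\in S_y$ and every regular line meets $S_y$ exactly once.

Now let $z\in S_y\setminus E$. Then $S_y^0\subseteq S_z$ and $S_z^0\subseteq S_y$. The balanced function $\one_{S_y}-\one_{S_z}$ has support of size at most $n/25$, so it is zero. Also $\Delta_{zz}=\Delta_{zy}=\Delta_{yy}$.

Let $\beta_1,\ldots,\beta_k$ be the distinct sets $S_y$, and let $c_i$ be the corresponding values of $\Delta_{yy}$. The sets $\beta_i\setminus E$ partition the irregular points outside $E$, and each point of $\beta_i\setminus E$ has row $c_i\one_{\beta_i}$. So the symmetric matrix $\Delta-\sum_ic_i\one_{\beta_i}\one_{\beta_i}\tr$ vanishes on every row outside $E$. Its rows are therefore supported on $E$. They are balanced, so by Lemma \ref{Lem:support} they are all zero.

Finally, $|\beta_i|\geq n/2$. Hence $|\beta_i\setminus E|\geq0.48n$, which gives $k\leq3T$. Also $|c_i|\sqrt{n/2}\leq10T\sqrt n$, and $c_i\leq1$ because $c_i$ occurs as an off-diagonal entry of $\Delta$.
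\end{proof}

We call the sets $\beta_i$ \textit{holes}. A hole with $c_i=1$ acts like a missing line. The next theorem shows that other holes are possible only for special orders.

\begin{theorem}\label{Thm:arith}
If a near plane has a hole with $c_i<0$, then $n$ is exceptional.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Thm:holes} to the dual as well, and write $\Delta^*=\sum_jc_j^*\one_{\gamma_j}\one_{\gamma_j}\tr$. There are at most $3T$ sets of lines $\gamma_j$, and every regular point lies on exactly one line of each. Call a point \textit{simple} if it lies in exactly one $\beta_i$, and a line \textit{simple} if it lies in exactly one $\gamma_j$. Let $g_j(y)$ be the number of lines of $\gamma_j$ through $y$. Equation \eqref{Eqn:twine} becomes
$$\sum_ic_i\one_{\beta_i}(y)\big(|\ell\cap\beta_i|-1\big)=\sum_jc_j^*\one_{\gamma_j}(\ell)\big(g_j(y)-1\big).$$
Take $y$ simple in $\beta_i$ and $\ell$ simple in $\gamma_j$. The left side then depends only on $\ell$ and the right side only on $y$. So the integers $e_{ij}=|\ell\cap\beta_i|-1$ and $f_{ij}=g_j(y)-1$ do not depend on these choices, and
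\begin{equation}\label{Eqn:ef}
c_ie_{ij}=c_j^*f_{ij},\qquad e_{ij},f_{ij}\geq-1.
\end{equation}
Taking only one of $y,\ell$ simple, we find that for all lines $\ell$ and all points $z$,
\begin{equation}\label{Eqn:all}
|\ell\cap\beta_i|=1+\sum_je_{ij}\one_{\gamma_j}(\ell),\qquad g_j(z)=1+\sum_if_{ij}\one_{\beta_i}(z).
\end{equation}

Assume that $c_1<0$, and abbreviate $\beta=\beta_1$, $c=c_1$, $e_j=e_{1j}$, $f_j=f_{1j}$. Summing $|\ell\cap\beta|$ over the lines through a regular point gives $|\beta|=n+1+\sum_je_j$. Summing it over the $n+1-c$ lines through a simple point of $\beta$ gives
$$n+(1-c)|\beta|=n+1-c+\sum_je_j(f_j+1).$$
Eliminating $|\beta|$, we obtain
\begin{equation}\label{Eqn:quad}
\sum_je_j(f_j+c)=(1-c)n.
\end{equation}

We show that a single term accounts for nearly all of this sum. Some term, say the first, is at least $2n/(3T)$. By \eqref{Eqn:ef}, $|f_1+c|\leq30T|e_1|$. Since $e_1\geq-1$, it follows that $e_1\geq\sqrt n/(7T)$.

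Fix a simple line $\ell\in\gamma_1$, and let $j\neq1$. The lines of $\gamma_j$ partition the regular points, so (N1) and (N4) give
$$|\gamma_j|\leq\frac N{n+1-T\sqrt n}\leq n+1+2T\sqrt n.$$
Each of the at least $n+1-T\sqrt n$ regular points of $\ell$ lies on a line of $\gamma_j$ that meets $\ell$ nowhere else. So at most $3T\sqrt n$ lines of $\gamma_j$ meet $\ell\cap\beta$. Each of them meets $\ell$ in at most $1+|c_1^*|\leq16T$ points. On the other hand, \eqref{Eqn:all} gives $g_j(z)\geq f_j-3T$ for every $z\in\beta$. Therefore
$$(f_j-3T)(e_1+1)\leq48T^2\sqrt n.$$
Thus $f_j=O(T^3)$, and $e_j=O(T^4)$ by \eqref{Eqn:ef}.

The terms of \eqref{Eqn:quad} with $j\neq1$ consequently sum to $O(T^8)$. Substituting $f_1=ce_1/c_1^*$ and multiplying by $4cc_1^*$, we get
$$4cc_1^*(1-c)\,n=(2ce_1+cc_1^*)^2+O(T^{10}).$$
The integer $a=4cc_1^*(1-c)$ is nonzero and is $O(T^3)$. Since $T^{10}=n^{2/25}=o(n^{1/10})$, it is positive, and $n$ is exceptional.
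\end{proof}

\begin{remark}\label{Rem:semi}
An elliptic semiplane \cite{Dem} with blocks of size $n$ has $gu=n(n-1)+u$ points and equally many blocks. The blocks fall into $g$ parallel classes of size $u$, and blocks in different classes meet once. Put $\lambda=g+u-2n-1$, and suppose that $\lambda\geq0$. Adding one point for each class gives $gu$ lines on $N+\lambda$ points. Deleting $\lambda$ of the original points with their lines leaves a pure partial plane of size at least $n^2-(\lambda+1)n$. Moreover,
$$4(\lambda+1)n+\lambda^2=(g-u-1)^2,$$
so $n$ is exceptional when $\lambda$ is small. The complement of a Baer subplane has $\lambda=0$, and Baker's example \cite{Baker} has $n=7$ and $\lambda=3$. We do not know how to exclude large semiplanes with small positive $\lambda$, and so cannot remove the exceptional set from Theorem \ref{thm:main}.
\end{remark}

\section{Adding New Lines}\label{Sec:New}

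In this section, we fix a pure partial plane with $m+n\leq Kn$ and call its lines \textit{old}. By Lemma \ref{Lem:count}, for every $u>0$,
\begin{equation}\label{Eqn:tail}
\sum_xd_x\leq Kn^2,\qquad\#\{x:d_x\geq u\}\leq\frac{K^2n^2}{u^2},\qquad\sum_{d_x\geq u}d_x\leq\frac{K^2n^2}u.
\end{equation}
Call $x$ \textit{light} if $d_x\leq K^2$, and put
$$V=\{x:d_x\leq\sqrt{n/K}\},\qquad Y=\{x:d_x\leq n/K^7\},\qquad Z=P\setminus Y.$$
Light points lie in $V$, we have $V\subseteq Y$, and $|Z|\leq K^{16}$. By Lemma \ref{Lem:count}(3), at most a fraction $1/K$ of the neighbors of any point fail to be light. Call a pair of distinct points $x,y$ \textit{small} if $d_xd_y\leq n/K^5$. A light point forms a small pair with every other point of $Y$.

\begin{theorem}\label{Thm:near}
The sets $L\cap Y$, for old lines $L$, together with suitable further subsets of $Y$, are the lines of a near plane on $Y$.
\end{theorem}

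We prove this in three phases. Lemma \ref{Lem:count}(4) will be used without comment.

\subsection{Grand cliques}

\begin{lemma}\label{Lem:clique}
If $xy$ is a small edge, then the common neighbors of $x$ and $y$ include a clique $Q\subseteq V$ with $|Q|\geq0.9n$.
\end{lemma}

\begin{proof}
Assume that $d_x\leq d_y$, so $d_x\leq\sqrt{n/K^5}$. Let $\Lambda$ be the set of common neighbors, so $n-1\leq|\Lambda|\leq n+n/K^5$. By Lemma \ref{Lem:count}(3), $x$ has at most $n/K$ neighbors outside $V$.

For $z\in\Lambda$, let $\nu(z)$ count the common neighbors of $x$ and $z$ outside $\Lambda\cup\{y\}$. A neighbor $t$ of $x$ outside $\Lambda\cup\{y\}$ is not adjacent to $y$, so it has at most $d_yd_t$ neighbors in $\Lambda$. Summing over $t$ gives
$$\sum_{z\in\Lambda}\nu(z)\leq Knd_xd_y\leq n^2/K^4.$$
Hence $Q=\{z\in\Lambda\cap V:\nu(z)\leq n/10\}$ has $(1-o(1))n$ points. Each of them has at least $0.9n-2$ neighbors in $\Lambda$, so any two have at least $0.7n$ common neighbors. Nonadjacent points of $V$ have at most $n/K$ common neighbors, so $Q$ is a clique.
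\end{proof}

A \textit{grand clique} is a maximal clique of the subgraph induced on $V$ that has at least $0.9n$ points. Considering any two of its points shows that it has at most $n+n/K+2$ points. We write $C^\circ$ for the set of light points of a grand clique $C$.

\begin{lemma}\label{Lem:grand}
\leavevmode
\begin{enumerate}
\item[(1)] Distinct grand cliques share at most one point.
\item[(2)] A light point $t$ lies in at most $2d_t$ grand cliques, and has at most $2d_t$ neighbors in any grand clique that does not contain it.
\item[(3)] Every grand clique has $|C^\circ|\geq0.8n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By maximality, the union of distinct grand cliques $C,C'$ contains a nonadjacent pair, so $|C\cap C'|\leq n/K$. Two points of $C\cap C'$ would then have at least $1.8n-n/K-2$ common neighbors, whereas they have at most $n+n/K$.

(2) By (1), $t$ lies in at most $nd_t/(0.9n-1)\leq2d_t$ grand cliques. By Lemma \ref{Lem:clique}, these cover all neighbors of $t$ in $V$. Each of them meets a grand clique not containing $t$ at most once.

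(3) Count the adjacent pairs $(z,t)$ with $z\in C$ and $t$ light. By (2) and \eqref{Eqn:tail},
$$(1-1/K)\,n\sum_{z\in C}d_z\leq|C|^2+2Kn^2.$$
So $\sum_{z\in C}d_z\leq3Kn$, and at most $3n/K$ points of $C$ are not light.
\end{proof}

\subsection{New lines}

For each grand clique $C$, define the \textit{new line}
$$\overline C=\{y\in Y:y\text{ is equal or adjacent to every point of }C^\circ\}.$$
By Lemma \ref{Lem:grand}(2), the light points of $\overline C$ are exactly those of $C^\circ$.

\begin{lemma}\label{Lem:new}
Let $C,C'$ be distinct grand cliques and let $L$ be an old line.
\begin{enumerate}
\item[(1)] Every small edge within $Y$ lies on a new line.
\item[(2)] If $t\in C^\circ\cap C'^\circ$, then $\overline C\cap\overline{C'}=\{t\}$.
\item[(3)] $|\overline C\cap\overline{C'}|\leq K^4$ and $|\overline C\cap L|\leq K^2$.
\item[(4)] $|\overline C|$ differs from $n+1$ by at most $2K^{16}$.
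\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point $y\in Y\setminus\overline C$ is nonadjacent to some $t\in C^\circ$ other than $y$, so it has at most $d_yd_t\leq n/K^5$ neighbors in $C$. Now take for $C$ a grand clique containing the clique $Q$ of Lemma \ref{Lem:clique}.

(2) Another common point $y$ would have at least $1.6n$ common neighbors with $t$. This is impossible, as the pair $t,y$ is small.

(3) Choose $t\in C^\circ\setminus C'$. By Lemma \ref{Lem:grand}(2), some $t'\in C'^\circ$ is not adjacent to $t$. The points of $\overline C\cap\overline{C'}$ are common neighbors of $t$ and $t'$, so there are at most $K^4$ of them. Next choose $t\in C^\circ\setminus L$. The points of $\overline C\cap L$ are neighbors of $t$, and $t$ has $d_t\leq K^2$ neighbors on $L$ by Lemma \ref{Lem:count}(2).

(4) Take distinct $x,x'\in C^\circ$. They have between $n-1$ and $n+K^4$ common neighbors, and these include all other points of $\overline C$. At most $K^{16}$ common neighbors lie in $Z$. By (1), a common neighbor in $Y\setminus\overline C$ lies on a new line through $x$ and on a new line through $x'$. These two lines are distinct, since only $\overline C$ contains both $x$ and $x'$. By (3), there are at most $(2K^2)^2K^4$ such points.
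\end{proof}

From now on, $\Delta$, $\Delta^*$ and regularity refer to the structure on $Y$ formed by the sets $L\cap Y$ and the new lines. For $y,z\in Y$, possibly equal, let $\mu_{yz}$ be the number of new lines containing both. Then $\Delta_{yz}=M_{yz}-\mu_{yz}$.

By Lemma \ref{Lem:new}(2), the sets $C^\circ\setminus\{y,z\}$ with $y,z\in\overline C$ are pairwise disjoint. They consist of points adjacent to both $y$ and $z$. Therefore
\begin{equation}\label{Eqn:mu}
\mu_{yy}\leq2d_y,\qquad0.8n\,\mu_{yz}\leq nM_{yz}+d_yd_z\quad(y\neq z).
\end{equation}

\begin{lemma}\label{Lem:Delta}
For all $y,z\in Y$,
$$\sum_{t\in Y\setminus\{y\}}|\Delta_{yt}|\leq2K^{12}d_y^2,\qquad|\Delta_{yz}|\leq K^{17}d_yd_z/n.$$
In particular, every light point is regular.
\end{lemma}

\begin{proof}
If $d_y=0$, then row $y$ is zero, so assume that $d_y\geq1$. For a small pair $y,z$, \eqref{Eqn:mu} gives $\mu_{yz}\leq M_{yz}$, and Lemma \ref{Lem:new}(1) gives the reverse inequality. So $\Delta_{yz}=0$. For any other pair of distinct points, \eqref{Eqn:mu} gives
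$$|\Delta_{yz}|\leq1.25\,(1+d_yd_z/n)\leq2K^5d_yd_z/n.$$
Summing over $d_z>n/(K^5d_y)$ with \eqref{Eqn:tail} proves the first bound.

For the diagonal, Lemma \ref{Lem:count}(3) and Lemma \ref{Lem:new}(4) give
$$\sum_{t\in Y\setminus\{y\}}M_{yt}=nd_y+O(K^{16}),\qquad\sum_{t\in Y\setminus\{y\}}\mu_{yt}=n\mu_{yy}+O(K^{16}d_y).$$
Subtracting, we get $n|\Delta_{yy}|=O(K^{16}d_y^2)$, which completes the second bound. If $y$ is light, then all its pairs are small and $|\Delta_{yy}|<1$, so its row is zero.
\end{proof}

\subsection{Regular lines and points}

\begin{lemma}\label{Lem:lines}
At most $2K^{16}n$ lines are irregular, and between $N-2K^{16}n$ and $N$ lines are regular. Moreover, $0\leq w_y\leq n/10$ for all $y\in Y$, and $\sum_yw_y^2\leq5K^{32}n^2$.
\end{lemma}

\begin{proof}
There are at most $2Kn^2/(0.8n)\leq3Kn$ new lines, by Lemma \ref{Lem:grand} and \eqref{Eqn:tail}. At most $(n+1)K^{16}$ old lines meet $Z$.

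Now let $L\subseteq Y$ be an irregular old line. It has $n+1$ points and meets every other old line once in $Y$, so some new line meets it in a number of points other than one. For a light point $x$, regularity and Lemma \ref{Lem:count}(2) give
$$\sum_{\overline C\ni x}|L\cap\overline C|=\sum_{z\in L}\mu_{xz}=\sum_{z\in L}M_{xz}=d_x=\mu_{xx}.$$
Thus the new lines through $x$ meet $L$ once on average. It follows that some new line $\overline C$ misses $L$, and then that every $x\in C^\circ$ lies on a new line meeting $L$ at least twice. These lines are distinct by Lemma \ref{Lem:grand}(1). Hence, summing over ordered pairs,
\begin{equation}\label{Eqn:irr}
\sum_{z,z'\in L,\ z\neq z'}\mu_{zz'}\geq1.6n.
\end{equation}
For these pairs $\mu_{zz'}=|\Delta_{zz'}|$. By Lemma \ref{Lem:Delta}, the off-diagonal entries of $\Delta$ have absolute values summing to at most $2K^{14}n^2$. So there are at most $2K^{14}n$ such lines $L$. This proves the upper bound on irregular lines and the lower bound on regular lines.

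The regular lines form a pure partial plane of order $n$ on $P$, in which $y$ has deficiency $w_y$. So there are at most $N$ of them, $w_y\geq0$, and Lemma \ref{Lem:count}(1) bounds $\sum_yw_y^2$.

It remains to bound $w_y$. For $L$ as above, let $\sigma(L)$ be the sum of the deficiencies on $L$ that are at least $0.8K^7$. For distinct $z,z'\in L$, \eqref{Eqn:mu} gives $\mu_{zz'}\leq d_zd_{z'}/(0.8n)$. In particular, $\mu_{zz'}\neq0$ forces $d_z,d_{z'}\geq0.8K^7$. So \eqref{Eqn:irr} implies $\sigma(L)^2\geq1.28n^2$, and $\sigma(L)\geq1.1n$.

If $y\in L$, the points other than $y$ contribute at least $n$ to $\sigma(L)$. By \eqref{Eqn:tail}, $y$ therefore lies on at most $2n/K^5$ such lines. It also lies on at most $|Z|$ old lines that meet $Z$. Thus $w_y\leq d_y+|Z|+2n/K^5\leq n/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:near}]
Lemma \ref{Lem:lines} gives (N3) and the part of (N1) that concerns lines. It also shows that Lemma \ref{Lem:support} applies.

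Let $y$ be irregular. Its row of $\Delta$ has at least $n/2$ nonzero entries. By Lemma \ref{Lem:Delta}, these occur at points with $d_z\geq n/(K^{17}d_y)$, and by \eqref{Eqn:tail} there are at most $K^{36}d_y^2$ such points. Hence
$$d_y\geq\sqrt n/(2K^{18}).$$
So at most $4K^{38}n$ points are irregular, which completes (N1).

The deficiencies on any line sum to at most $2K^3n$. For an old line this follows from Lemma \ref{Lem:count}(2). For a new line it follows from Lemma \ref{Lem:count}(3), applied to one of its light points. Each line thus has at most $4K^{21}\sqrt n$ irregular points, and at least $n+1-2K^{16}$ points in all. So $w^*_\ell\leq K^{22}\sqrt n$. A regular point off $\ell$ is joined to the regular points of $\ell$ by distinct lines, so $w^*_\ell\geq0$. The sum in (N4) is at most $2K^{60}n^2$, and (N4) holds.

Finally, Lemma \ref{Lem:Delta} gives $\|\Delta\|\leq K^{19}n$. The matrix $\Delta^*$ has at most $2K^{16}n$ nonzero rows and columns. By Lemma \ref{Lem:new}, its entries have absolute value at most $K^4$ off the diagonal and at most $2K^{16}$ on it. So $\|\Delta^*\|\leq K^{21}n$, and (N2) holds.
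\end{proof}

\section{Main Theorem}\label{Sec:Main}

We can now assemble the proof of the theorem stated in the introduction.

\begin{theorem*}[\ref{thm:main}]
Let $\eta=10^{-4}$.
\begin{enumerate}
\item[(1)] As $n\to\infty$ through all integers, $s(n)\geq(1-o(1))n^{3/2}$.
\item[(2)] Let $n$ be sufficiently large and not exceptional. If a pure partial plane of order $n$ has size $N-m\geq n^2-n^{1+\eta}$, then some projective plane of order $n$ on the same points contains all but at most $4(m/n)^2$ of its lines.
\item[(3)] There are $O(X^{13/20})$ exceptional orders up to $X$. Consequently, $s(n)<n^2-n^{1+\eta}$ for all $n\equiv1,2\pmod4$ outside a set of density zero.
\end{enumerate}
\end{theorem*}

\begin{proof}
Part (1) is Theorem \ref{Thm:lower}.

\medskip
\noindent\textbf{Part (2): existence of the plane.}

We have $m+n\leq Kn$, so Theorem \ref{Thm:near} gives a near plane on $Y$. Since $n$ is not exceptional, Theorem \ref{Thm:arith} shows that every hole has $c_i=1$. Add the holes as further lines. By Theorem \ref{Thm:holes}, every point of $Y$ now lies on $n+1$ lines, and any two points lie on exactly one line.

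A regular line of the near plane has $n+1$ points and meets every other line once, including the holes. So the total number of lines is $1+(n+1)n=N$. The dual structure is therefore a pure partial plane of order $n$ and size $|Y|\geq N-K^{16}$. By Lemma \ref{Lem:Van}, it extends to a projective plane.

Dualizing again, we obtain a projective plane $\Pi$ of order $n$, an injection $\pi$ from $Y$ to its points, and an injection $L\mapsto\widehat L$ from the old lines to its lines, such that
\begin{equation}\label{Eqn:embed}
x\in L\iff\pi(x)\in\widehat L.
\end{equation}

\noindent\textbf{Part (2): the lines that must be removed.}

Extend $\pi$ to a maximal set $U$ with $Y\subseteq U\subseteq P$, keeping it injective and keeping \eqref{Eqn:embed}. Put $h=|P\setminus U|\leq K^{16}$. Then $\Pi$ has $h$ points outside $\pi(U)$.

Suppose that some $z\in P\setminus U$ lies on more than $h$ old lines. Their images meet pairwise outside $\pi(U)$. If the images were not concurrent, their intersections with the complement of $\pi(U)$ would be distinct sets, contradicting (F1). So they pass through a point $z'\notin\pi(U)$. Conversely, suppose that $z'\in\widehat L$ but $z\notin L$. Then $L$ meets the old lines through $z$ in more than $h$ distinct points. By \eqref{Eqn:embed}, none of these is in $U$, which is impossible. We can therefore set $\pi(z)=z'$, contradicting maximality.

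So every $z\notin U$ lies on at most $h$ old lines, and $d_z\geq n+1-h$. Since $\bar d\leq K$, Lemma \ref{Lem:count}(1) gives $h(n+1-h-K)^2\leq mn$, and hence $h\leq2m/n$. At most $h^2\leq4(m/n)^2$ old lines meet $P\setminus U$. Every other old line satisfies $\pi(L)=\widehat L$, as both sets have $n+1$ points. Extending $\pi$ to a bijection and pulling $\Pi$ back to $P$ gives the required plane.

\medskip
\noindent\textbf{Part (3).}

An exceptional $n\leq X$ arises from some $a\leq X^{1/10}$ and $0\leq t\leq2\sqrt{aX}$. Each such pair accounts for at most $3X^{1/10}/a$ values of $n$. The number of exceptional orders is thus
$$O\Big(X^{3/5}\sum_{a\leq X^{1/10}}a^{-1/2}\Big)=O(X^{13/20}).$$
Sums of two squares have density zero. So the Bruck--Ryser theorem \cite{BR} excludes a plane for all $n\equiv1,2\pmod4$ outside a set of density zero. For every such $n$ that is large and not exceptional, part (2) gives $s(n)<n^2-n^{1+\eta}$.
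\end{proof}

\end{document}
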